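\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\Delta}
\newcommand{\HH}{H_{k,\Delta}}
\newcommand{\av}{\langle H_{k,\Delta}\rangle_{av}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\ee}{\mathfrak e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

\title[Constant sums of binary Hermitian forms]{Constant sums of binary Hermitian forms over imaginary quadratic fields}
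\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E39, 11F30; Secondary 11F27, 11F75, 11M06}
\keywords{Binary Hermitian forms, Poincar\'e series, complex multiplication, special values.}

\begin{document}

\begin{abstract}
Karabulut showed that a sum $\HH$ of $k$-th powers of binary Hermitian forms of discriminant $-\D$ over $K=\QQ(\sqrt{-d})$ is a constant function for nine pairs $(d,k)$ with $K$ Euclidean. We give a necessary and sufficient condition for $\HH$ to be constant, valid for every imaginary quadratic field, every $k$ and every $\D$. We deduce that $\HH$ is constant for all non-norms $\D$ for exactly eleven pairs $(d,k)$, and for a set of $\D$ of density one for exactly twelve. We also disprove the expected converse of Karabulut's theorem: over $\QQ(\sqrt{-7})$ the function $H_{5,\D}$ is constant for a set of $\D$ of density $1/7$.
\end{abstract}

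\maketitle
\tableofcontents

\section{Introduction}

Fix a positive non-square discriminant and add up the numbers $Q(x)^k$, where $Q$ runs over the integral quadratic polynomials of that discriminant which have negative leading coefficient and are positive at $x$. Zagier \cite{Za2} proved that for $k=1$ and $k=3$ the result does not depend on the real number $x$. For larger odd $k$ he expanded it in finitely many functions attached to cusp forms.

Karabulut \cite{Ka} introduced a Hermitian version. Let $K=\QQ(\sqrt{-d})$, with $d\ge1$ squarefree, have ring of integers $\OO$, discriminant $d_K=-D$, quadratic character $\chi$ and norm $N$. For positive integers $k$ and $\D$ put
\begin{equation}\label{def}
\HH(z):=\sum_{\substack{N(b)-ac=\D\\ a<0<h(z)}}h(z)^k,\qquad h(z)=a|z|^2+bz+\bar b\bar z+c,
\end{equation}
where $z\in\CC$, $a,c\in\ZZ$ and $b\in\OO$. At the origin this is the finite sum
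\[
\alpha_{k,\D}:=\HH(0)=\sum_{N(b)<\D}\sigma_k(\D-N(b)).
\]

\begin{thm}[Karabulut]\label{Kthm}
Suppose that $\D$ is not the norm of an element of $\OO$. Then $\HH$ is constant if $k=1$ and $d\in\{1,2,3,7,11\}$, if $k=3$ and $d\in\{1,3,7\}$, and if $k=5$ and $d=3$.
\end{thm}

The proof uses the Euclidean algorithm, and so is confined to five fields. The closing remarks of \cite{Ka} suggest, on the basis of dimension computations, that no other $k$ gives a constant function over these fields. The period polynomials of \cite{Ka} have since been studied in \cite{Co,AHHPW}, and weighted versions of Zagier's real sums in \cite{GS}. We know of no earlier extension of Theorem \ref{Kthm} to other fields, and of no converse.

Call $\D$ \emph{admissible} if it is not the norm of an element of $K$. When $K$ has class number one, this is the hypothesis of Theorem \ref{Kthm}. The admissible integers have density one. Our first result covers all fields and all exponents.

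\begin{thm}\label{main}
Let $K=\QQ(\sqrt{-d})$ be any imaginary quadratic field and let $k\ge1$.
\begin{enumerate}
\item If $k$ is even or $\D$ is not admissible, then $\HH$ is not constant.
\item $\HH$ is constant for every admissible $\D$ if and only if
\begin{align*}
&k=1\ \text{ and }\ d\in\{1,2,3,7,11,15,23\},\quad\text{or}\\
&k=3\ \text{ and }\ d\in\{1,3,7\},\quad\text{or}\\
&k=5\ \text{ and }\ d=3.
\end{align*}
\item If $(d,k)=(5,1)$, then $\HH$ is constant if and only if $\D$ is admissible and is not a sum of two squares.
\item For every pair $(d,k)$ other than these twelve, the admissible $\D$ for which $\HH$ is not constant have positive lower density.
\end{enumerate}
\end{thm}

Thus the list in Theorem \ref{Kthm} is complete for Euclidean fields if one asks for constancy at all $\D$. For individual $\D$ it is not.

\begin{thm}\label{seven}
Let $d=7$, and let $\D$ be admissible with $2$-adic valuation $v_2(\D)\equiv2\pmod3$. Then $H_{5,\D}$ is constant. These $\D$ have density $1/7$.
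\end{thm}

For example, over $\QQ(\sqrt{-7})$ we have $H_{5,12}(z)=1210794$ for all $z\in\CC$, although $H_{5,3}$ is not constant.

Both theorems are proved in Section \ref{classification}, by means of a criterion which we now state. For a prime $p\mid D$ let $D_p$ be the $p$-part of $D$, and write $\chi=\prod_{p\mid D}\chi_p$ with $\chi_p$ of conductor $D_p$. For a set $Q$ of primes dividing $D$ put $\chi_Q=\prod_{p\in Q}\chi_p$. For odd $k$ let
\[
\cS=S_{k+2}(\Gamma_0(D),\chi).
\]
This space has a basis of normalized newforms $f=\sum a_f(n)q^n$. We say that two of them lie in the same \emph{class} if one is the twist of the other by some $\chi_Q$. Let $\D'$ be the part of $\D$ prime to $D$, let $(\cdot,\cdot)_p$ be the Hilbert symbol, and put
\begin{equation}\label{bdef}
b_f(\D):=a_f(\D')\prod_{p\mid D}\Big(a_f(p)^{v_p(D\D)}+(d_K,\D)_p\,\overline{a_f(p)}^{\,v_p(D\D)}\Big).
\end{equation}
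This number depends only on the class $[f]$. We write $\av$ for the average of $\HH$ over $\CC/\OO$.

\begin{thm}\label{criterion}
Let $k$ be odd. There are linearly independent functions $\Phi_f\in L^2(\CC/\OO)$ of average zero, one for each class of newforms in $\cS$, such that
\begin{equation}\label{expansion}
\HH=\av+\sum_{[f]}b_f(\D)\,\Phi_f\qquad\text{almost everywhere}
\end{equation}
for every $\D$ which is not the norm of an element of $\OO$. Moreover, for any $\D\ge1$, the function $\HH$ is constant if and only if $\D$ is admissible and $b_f(\D)=0$ for every newform $f\in\cS$.
\end{thm}

The proof takes up Sections \ref{elementary}--\ref{decomposition}. In Section \ref{continuity} we prove continuity by a spacing argument, which replaces the continued fractions of \cite{Be,Ka}. In Section \ref{fourier} we express the Fourier coefficients of $\HH$ through those of a vector-valued Poincar\'e series, and in Section \ref{decomposition} we decompose that series into newforms. The newforms with complex multiplication (CM) by $K$ contribute nothing when $\D$ is admissible, and this accounts for the eleven pairs in Theorem \ref{main}(2). The pair $(5,1)$ is explained by a newform with CM by $\QQ(i)$. Theorem \ref{seven} comes from a newform without CM whose fourth coefficient is zero.

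Several of the tools are adapted from earlier work. The passage from sums of forms to Poincar\'e series follows Zagier \cite{Za1,Za2}; see Asai \cite{As} for the associated lifting over imaginary quadratic fields. Plus spaces like the one in Section \ref{decomposition} go back to Krieg \cite{Kr} and Bruinier and Bundschuh \cite{BB}, and a product like \eqref{bdef} appears in Ikeda \cite{Ik}. The eight fields that occur for $k=1$ in Theorem \ref{main} are also the exceptional ones for Hermitian cusp forms of weight $4$ in \cite[Remark 2]{HKW}, where the list is derived from \cite{BEF}.

In the last section we give two applications. The first is a set of Cohen--Zagier type formulas for $L(\chi,-k-1)$ in the new constant cases. The second is the exact dimension of the space spanned by the $\HH$. For Euclidean $K$ it equals the dimension conjectured in \cite{Ka} for a space of period polynomials.

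We do not obtain an explicit list of all triples $(d,k,\D)$ with $\HH$ constant. Already for $(d,k)=(7,5)$ and prime $\D$, Theorem \ref{criterion} makes this equivalent to a question of Lehmer's type; see Proposition \ref{sevenprop}.

\section{Definition and elementary properties of $\HH$}\label{elementary}

\subsection{Preliminaries}
We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $x_+=\max(0,x)$ and $\Tr z=z+\bar z$. The lattice $\OO$ has covolume $\sqrt D/2$, and its dual for the pairing $\Tr(\bar\nu z)$ is $\OO^\#=\OO/\sqrt{-D}$. For an integer $r\ge1$ and $\nu\in\OO^\#$, the notation $r\mid\nu$ means $\nu/r\in\OO^\#$. We let $t$ be the number of primes dividing $D$, $w_K$ the number of units of $\OO$, and $h_n$ the class number of discriminant $-n$. By Hasse's norm theorem, a positive integer $\D$ is a norm from $K$ if and only if $(d_K,\D)_p=1$ for all $p\mid D$ and every inert prime divides $\D$ to an even power.

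We denote the form $h$ in \eqref{def} by $[a,b,c]$. It satisfies
\begin{equation}\label{square}
|az+\bar b|^2-a\,h(z)=N(b)-ac .
\end{equation}
Setting $n=-a$ and $\beta=\bar b$ we obtain
\begin{equation}\label{sum}
\HH(z)=\sum_{n\ge1}n^{-k}\sum_{\substack{\beta\in\OO\\ N(\beta)\equiv\D\ (n)}}\big(\D-|nz-\beta|^2\big)_+^k .
\end{equation}
This is an $\OO$-periodic function with values in $[0,\infty]$.

\subsection{Even exponents and integral norms}

\begin{prop}\label{easy}
If $k$ is even, or if $\D$ is the norm of an element of $\OO$, then $\HH$ is not constant.
\end{prop}

\begin{proof}
All sums below run over forms with $N(b)-ac=\D$. If $h=[a,b,c]$, then $|z|^2h(1/z)$ is the form $[c,\bar b,a]$. Hence $|z|^{2k}\HH(1/z)=\sum_{c<0}h(z)_+^k$. Suppose that $\HH$ is constant. Cancelling the terms with $a,c<0$ gives
\begin{equation}\label{inversion}
\alpha_{k,\D}\big(|z|^{2k}-1\big)=\sum_{c<0\le a}h(z)_+^k-\sum_{a<0\le c}h(z)_+^k\qquad(z\ne0).
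\end{equation}
Only finitely many forms have $ac<0$. If $ac=0$ then $N(b)=\D$, and on a compact subset of $\CC\setminus\{0\}$ the inequality $h(z)\ge0$ bounds the remaining negative coefficient. So both sums are locally finite.

Each $h$ vanishes simply on a circle or a line, and this curve determines $h$ up to sign. Near a general point of the zero set of a form $h_0$, therefore, all terms of \eqref{inversion} other than those of $\pm h_0$ are smooth. If $\D=N(b)$, take $h_0=[0,b,-1]$. Then $-h_0$ occurs in neither sum, and the contribution is $(h_0)_+^k$. If $k$ is even, take $h_0=[1,0,-\D]$. The contribution is then $(h_0)_+^k-(-h_0)_+^k=\operatorname{sgn}(h_0)h_0^k$. Neither function is smooth, whereas the left side of \eqref{inversion} is a polynomial.
\end{proof}

\section{Continuity of $\HH$}\label{continuity}

\begin{thm}\label{cont}
If $\D$ is admissible and $k\ge1$, then the series \eqref{sum} converges uniformly on $\CC$. In particular $\HH$ is continuous.
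\end{thm}

\begin{proof}
Fix $z\in\CC$ and $X\ge1$. We claim that $O(\D^2)$ forms with $X\le-a<2X$ occur in \eqref{def}, with an absolute implied constant. Attach to each form the point
\[
\big(a/X,\ az+\bar b,\ Xh(z)\big)\in\mathbb R\times\CC\times\mathbb R .
\]
By \eqref{square} these points lie in the region $[-2,-1]\times\{|u|\le\sqrt\D\}\times[0,\D]$, which is covered by $O(\D^2)$ cubes of side $1/2$.

Suppose that two distinct forms $h,h'$ give points in the same cube. The point depends linearly on the form, so \eqref{square} applied to $h-h'$ shows that the determinant of $h-h'$ has absolute value at most $3/4$. Being an integer, it is zero. After a change of variables in $\mathrm{GL}_2(K)$, which multiplies $\D$ by a nonzero norm, we may thus assume that $h-h'=[0,0,\lambda]$ with $\lambda\ne0$. Since $h$ and $h'$ have the same determinant, the first coefficient of $h$ is now zero. Hence $\D$ is a norm from $K$, a contradiction. This proves the claim.

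Each of these forms has $h(z)\le\D/X$. Summing over dyadic ranges, the terms of \eqref{sum} with $n\ge X$ contribute $O(\D^{k+2}X^{-k})$, uniformly in $z$. For each $n$ the inner sum in \eqref{sum} is locally finite, hence continuous.
\end{proof}

\section{The average value and the Fourier coefficients of $\HH$}\label{fourier}

\subsection{Exponential sums}
For $\nu\in\OO^\#$ and positive integers $n,c$ put
\begin{align*}
R_n(\nu)&=\sum_{\substack{\beta\in\OO/n\OO\\ N(\beta)\equiv\D\ (n)}}e\Big(\frac{\Tr(\bar\nu\beta)}n\Big),\\
G_c(\nu)&=\sum_{a\in(\ZZ/c\ZZ)^\times}\ \sum_{x\in\OO/c\OO}e\Big(\frac{a(\D-N(x))+\Tr(\bar\nu x)}c\Big).
\end{align*}
The number $R_n:=R_n(0)$ is multiplicative in $n$.

\begin{lem}\label{expsum}
We have
\begin{equation}\label{RG}
\frac{R_n(\nu)}n=\sum_{\substack{rc=n\\ r\mid\nu}}\frac{G_c(\nu/r)}{c^2},
\end{equation}
and $R_n\le n\sigma_0(n)$.
\end{lem}

\begin{proof}
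The congruence $N(\beta)\equiv\D\pmod n$ has indicator function
\[
\frac1n\sum_{c\mid n}\ \sum_{a\in(\ZZ/c\ZZ)^\times}e\Big(\frac{a(\D-N(\beta))}c\Big).
\]
Insert this, fix $c$ and put $r=n/c$. Replacing $\beta$ by $\beta+c\lambda$ multiplies the summand by $e(\Tr(\bar\nu\lambda)/r)$. So the sum over $a$ and $\beta$ vanishes unless $r\mid\nu$, and it then equals $r^2G_c(\nu/r)$. This proves \eqref{RG}.

If $c$ is prime to $aD$, the Gauss sum $\sum_{x\in\OO/c\OO}e(aN(x)/c)$ equals $\chi(c)c$. Hence for $p\nmid D$,
\begin{equation}\label{unram}
R_{p^m}=p^m\sum_{j=0}^m\frac{\chi(p)^j}{p^j}\sum_{a\in(\ZZ/p^j\ZZ)^\times}e\Big(\frac{a\D}{p^j}\Big)\le(m+1)p^m .
\end{equation}
Now let $p\OO=\fp^2$. If $p^m\mid\D$, the solutions are the $\beta\in\fp^m$, and $R_{p^m}=p^m$. Otherwise put $j=v_p(\D)<m$, and let $\varpi$ be a local uniformizer. The solutions are $\beta=\varpi^ju$, where $u$ is a unit modulo $\fp^{2m-j}$ with prescribed norm modulo $p^{m-j}$. The image of the norm in $(\ZZ/p^{m-j}\ZZ)^\times$ is $\ker\chi_p$ if $D_p\mid p^{m-j}$, and is the whole group otherwise. Thus $R_{p^m}\in\{0,2p^m\}$ in the first case and $R_{p^m}=p^m$ in the second.
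\end{proof}

Let $\widehat H(\nu)$ be the coefficient of $e(\Tr(\bar\nu z))$ in the Fourier series of $\HH$. The formula for the average below is proved in \cite{Ka} for Euclidean $K$.

\begin{prop}\label{coeff}
The function $\HH$ is integrable on $\CC/\OO$, and
\begin{equation}\label{average}
\av=\frac{2\pi\D^{k+1}}{(k+1)\sqrt D}\sum_{n\ge1}\frac{R_n}{n^{k+2}} .
\end{equation}
For $\nu\ne0$,
\begin{equation}\label{bessel}
\widehat H(\nu)=\frac{2\pi\,k!}{\sqrt D}\Big(\frac{\sqrt\D}{2\pi|\nu|}\Big)^{k+1}\sum_{n\ge1}\frac{R_n(\nu)}n\,J_{k+1}\Big(\frac{4\pi|\nu|\sqrt\D}n\Big).
\end{equation}
\end{prop}

\begin{proof}
In \eqref{sum}, group the $\beta$ by their classes modulo $n$, unfold the integral to $\CC$, and substitute $nz=\beta+u\sqrt\D$. Since $R_n(-\nu)=R_n(\nu)$, this gives
\[
\widehat H(\nu)=\frac{2\D^{k+1}}{\sqrt D}\sum_{n\ge1}\frac{R_n(\nu)}{n^{k+2}}\int_{|u|\le1}(1-|u|^2)^k\,e\Big(-\frac{\sqrt\D\,\Tr(\bar\nu u)}n\Big)\,dA(u),
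\]
where $dA$ is Lebesgue measure. For $\nu=0$ all terms are nonnegative, the integral is $\pi/(k+1)$, and the series converges by Lemma \ref{expsum}. This proves integrability and justifies the computation for all $\nu$. For $\nu\ne0$ the integral is $2^{k+1}\pi\,k!\,J_{k+1}(y)/y^{k+1}$ with $y=4\pi|\nu|\sqrt\D/n$.
\end{proof}

\begin{cor}\label{finite}
If $\HH$ is constant, then $(k+1)\sqrt D<18\D$. So a given $\D$ yields a constant function for only finitely many pairs $(d,k)$.
\end{cor}

\begin{proof}
The form $[-1,0,\D]$ shows that $\HH(0)\ge\D^k$. The series in \eqref{average} is at most $\zeta(2)^2$, and $2\pi\zeta(2)^2<18$.
\end{proof}

\subsection{Poincar\'e series}
From now on $k$ is odd. Let $A=\OO^\#/\OO$, and let $\CC[A]$ have orthonormal basis $(\ee_\gamma)_{\gamma\in A}$. Put $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $S=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$. The Weil representation $\rho$ of $\SL_2(\ZZ)$ on $\CC[A]$ is given by
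\[
\rho(T)\ee_\gamma=e(N(\gamma))\ee_\gamma,\qquad \rho(S)\ee_\gamma=\frac{-i}{\sqrt D}\sum_{\delta\in A}e(-\Tr(\gamma\bar\delta))\,\ee_\delta .
\]
We use the following standard facts; see \cite[\S1.1]{Br}. The representation $\rho$ is unitary and trivial on $\Gamma(D)$. Let $M=\begin{psmallmatrix}a&*\\c&a'\end{psmallmatrix}\in\SL_2(\ZZ)$. If $D\mid c$, then $\rho(M)\ee_0=\chi(a')\ee_0$. If $c>0$ and $\nu\in\OO^\#$, then by Shintani's formula \cite[Proposition 1.1]{Br} the $\nu$-component of $\rho(M)^{-1}\ee_0$ is
\begin{equation}\label{shintani}
\frac i{c\sqrt D}\sum_{x\in\OO/c\OO}e\Big(\frac{-aN(x)+\Tr(\bar\nu x)-a'N(\nu)}c\Big).
\end{equation}

Since $k+2\ge3$, the Poincar\'e series
\[
\cP_\D(\tau)=\sum_{M\in\{\pm T^n\}\backslash\SL_2(\ZZ)}(c\tau+a')^{-k-2}\,e(\D M\tau)\,\rho(M)^{-1}\ee_0
\]
converges absolutely and is a cusp form of weight $k+2$ for $\rho$. For $0\ne\nu\in\OO^\#$ let $p_\D(\nu)$ be the coefficient of $q^{N(\nu)}$ in its $\nu$-component.

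\begin{prop}\label{poincare}
If $\D$ is not the norm of an element of $\OO$, then for $\nu\ne0$
\[
\widehat H(\nu)=k!\,\Big(\frac{i\D}{2\pi N(\nu)}\Big)^{k+1}\sum_{r\mid\nu}r^{k+1}p_\D(\nu/r).
\]
\end{prop}

\begin{proof}
The term $q^\D\ee_0$ with $c=0$ does not contribute to $p_\D(\nu)$, by the hypothesis on $\D$. For $c>0$, the usual integral shows that the matrices $MT^n$, $n\in\ZZ$, together contribute the product of \eqref{shintani} and
\[
\frac{2\pi i^{-k-2}}c\Big(\frac{|\nu|}{\sqrt\D}\Big)^{k+1}J_{k+1}\Big(\frac{4\pi|\nu|\sqrt\D}c\Big)\,e\Big(\frac{a\D+a'N(\nu)}c\Big).
\]
The terms $a'N(\nu)$ cancel. Summing over $a$ and $c$, we find
\[
p_\D(\nu)=\frac{2\pi i^{-k-1}}{\sqrt D}\Big(\frac{|\nu|}{\sqrt\D}\Big)^{k+1}\sum_{c\ge1}\frac{G_c(\nu)}{c^2}J_{k+1}\Big(\frac{4\pi|\nu|\sqrt\D}c\Big).
\]
Now insert \eqref{RG} into \eqref{bessel}, and apply this formula to each $\nu/r$.
\end{proof}

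\section{Decomposition of $\HH$ into newforms}\label{decomposition}

\subsection{Newforms and their twists}
We recall some facts from \cite[\S4.6]{Mi} and \cite{AL}. As $\chi$ is primitive, all of $\cS$ is new, and a form in $\cS$ is determined by its coefficients at the integers prime to any given integer. Let $f\in\cS$ be a newform. For $p\mid D$ we have $a_f(p^j)=a_f(p)^j\ne0$. For each set $Q$ of primes dividing $D$, with complement $Q'$, there is a newform $f_Q\in\cS$ whose coefficients at primes are
\[
a_{f_Q}(\ell)=\chi_Q(\ell)a_f(\ell)\quad(\ell\notin Q),\qquad a_{f_Q}(p)=\chi_{Q'}(p)\overline{a_f(p)}\quad(p\in Q).
\]
The $f_Q$ make up the class of $f$. When $Q'$ is empty, $f_Q$ is the form $\bar f$ with conjugate coefficients, and the Fricke involution $W_D$ maps $f$ to a multiple of $\bar f$. The form $f$ has CM by $K$ exactly when $f=\bar f$.

Put $f^+=\sum_Qf_Q$. The forms $f^+$, one for each class, are nonzero and mutually orthogonal, and they have real coefficients. Write $n=n'\prod_{p\mid D}p^{m_p}$ with $n'$ prime to $D$. For $p\mid D$ we have
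\begin{equation}\label{hilbert}
(d_K,n)_p=\chi_p(n/p^{m_p})\prod_{p'\mid D,\ p'\ne p}\chi_{p'}(p)^{m_p}.
\end{equation}
In the product of these symbols over $p\in Q$, the factors involving two primes of $Q$ occur twice and cancel. Hence
\[
a_{f_Q}(n)=a_f(n')\prod_{p\in Q'}a_f(p)^{m_p}\prod_{p\in Q}(d_K,n)_p\,\overline{a_f(p)}^{\,m_p}.
\]
Sum over $Q$, and note that $D=N(\sqrt{-D})$ is a norm. We obtain
\begin{equation}\label{fplus}
a_{f^+}(D\D)=b_f(\D),\qquad a_{f^+}(n)=a_f(n)\prod_{p\mid D}(1+\chi_p(n))\quad\text{for }(n,D)=1 .
\end{equation}

\subsection{Vector-valued forms}
Let $s(n)$ be the number of $\gamma\in A$ with $DN(\gamma)\equiv n\pmod D$. Let $E\subset\CC[A]$ be the space of vectors whose $\gamma$-component depends only on $N(\gamma)$ modulo $1$.

\begin{lem}\label{irred}
We have $s(0)=1$, and $s(n)=\prod_{p\mid D}(1+\chi_p(n))$ for $(n,D)=1$. The space $E$ is an irreducible subrepresentation of $\rho$, and it contains $\ee_0$.
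\end{lem}

\begin{proof}
Multiplication by $\sqrt{-D}$ identifies $A$, with the form $DN$ modulo $D$, with $\OO/\sqrt{-D}\,\OO$, with the form $N$ modulo $D$. This is the product over $p\mid D$ of the following groups:
\begin{itemize}
\item $\ZZ/p\ZZ$ with $x^2$ modulo $p$, if $p$ is odd;
\item $(\ZZ/2\ZZ)^2$ with $x^2+y^2$ modulo $4$, if $D_p=4$;
\item $\ZZ/4\ZZ\times\ZZ/2\ZZ$ with $x^2+dy^2$ modulo $8$, if $D_p=8$.
\end{itemize}
The values of $s$ follow by inspection. In each factor, two distinct elements with the same value are exchanged by $-1$ or, in the second case, by the swap of $x$ and $y$. So $E$ is the space of invariants of the orthogonal group of $A$. This group commutes with $\rho$, and so $E$ is stable.

The characteristic vectors of the fibres of $N$ form a basis of $E$ on which $\rho(T)$ has distinct eigenvalues, and $\ee_0$ is one of them. Any subrepresentation of $E$ is spanned by some of these vectors. Either it or its orthogonal complement contains $\ee_0$, and hence $\rho(S)\ee_0$. No component of $\rho(S)\ee_0$ vanishes, so that subspace is all of $E$.
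\end{proof}

Let $\cV$ be the space of cusp forms of weight $k+2$ for $\rho$ with values in $E$. It contains $\cP_\D$. The components of $F\in\cV$ can be written as
\[
F_\gamma=\sum_{n\equiv DN(\gamma)\ (D)}c_F(n)q^{n/D},
\]
and we put
\[
\phi(F)(\tau)=\sum_{\gamma\in A}F_\gamma(D\tau)=\sum_{n\ge1}s(n)c_F(n)q^n .
\]

\begin{prop}\label{basis}
The space $\cV$ has an orthogonal basis $(F^f)$, indexed by the classes of newforms in $\cS$, with $\phi(F^f)=f^+$.
\end{prop}

\begin{proof}
For $F\in\cV$ the component $F_0$ lies in $\cS$. The formula for $\rho(S)$ shows that $\phi(F)$ is a fixed nonzero multiple of $F_0|W_D$, so $\phi(F)\in\cS$. By Lemma \ref{irred} and Schur orthogonality, for $u,v\in E$ the average of $(\rho(M)u)_0\overline{(\rho(M)v)_0}$ over $M\in\SL_2(\ZZ/D\ZZ)$ is $\langle u,v\rangle/\dim E$. Hence the Petersson product $\langle F_0,F'_0\rangle$ is a fixed positive multiple of $\langle F,F'\rangle$. Thus $\phi$ is injective and preserves orthogonality. It remains to show that its image is the span of the $f^+$.

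Let $\phi(F)=\sum x_ff$, a sum over newforms. If $n$ is prime to $D$, its $n$-th coefficient vanishes unless $\chi_p(n)=1$ for all $p\mid D$. So $\phi(F)=\sum x_ff_Q$ for every $Q$, and therefore $\phi(F)=2^{-t}\sum x_ff^+$.

Conversely, let $f$ be a newform. Let $g\in\cS$ be the multiple of $f|W_D$ with $(g|S)(\tau)=f(\tau/D)$, and put
\[
F=\sum_{M\in\Gamma_0(D)\backslash\SL_2(\ZZ)}(g|M)\,\rho(M)^{-1}\ee_0\in\cV .
\]
We compute $c_F(n)$ for $n$ prime to $D$. If $M$ has lower left entry $c$, then $MT^{D/(c,D)}M^{-1}\in\Gamma_1(D)$. So $g|M$ involves $q^{n/D}$ only for $n$ divisible by $(c,D)$, and the cosets with $(c,D)>1$ do not contribute. The other cosets are represented by $ST^j$ with $j$ modulo $D$. They give
\[
\frac i{\sqrt D}\sum_{\gamma}\sum_{j\ (D)}f\Big(\frac{\tau+j}D\Big)e(-jN(\gamma))\,\ee_\gamma=i\sqrt D\sum_\gamma\ \sum_{n\equiv DN(\gamma)\ (D)}a_f(n)q^{n/D}\,\ee_\gamma .
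\]
By \eqref{fplus} and Lemma \ref{irred}, the forms $\phi(F)$ and $i\sqrt D\,f^+$ have the same coefficients prime to $D$. Hence they are equal.
\end{proof}

Write $c_f$ for $c_{F^f}$. By \eqref{fplus} we have $c_f(D\D)=b_f(\D)$, and $c_f(n)=a_f(n)$ whenever $(n,D)=1$ and $s(n)\ne0$. Define
\begin{equation}\label{Phi}
\Phi_f(z)=\lambda_f\sum_{0\ne\nu\in\OO^\#}\frac{e(\Tr(\bar\nu z))}{N(\nu)^{k+1}}\sum_{r\mid\nu}r^{k+1}c_f\Big(\frac{DN(\nu)}{r^2}\Big),\qquad \lambda_f=\frac{i^{k+1}\,k!^2}{(8\pi^2)^{k+1}\|F^f\|^2}.
\end{equation}
By Deligne's bound the coefficients are $O(N(\nu)^{-(k+1)/2+\varepsilon})$, so $\Phi_f\in L^2(\CC/\OO)$.

\subsection{Linear independence}

\begin{prop}\label{indep}
The functions $\Phi_f$, one for each class, are linearly independent.
\end{prop}

\begin{proof}
Let $I$ be the set of ideals of $\OO$ all of whose prime factors are split. For $\fa\in I$ put
\[
A_f(\fa)=\sum_{r\ge1,\ \fa\subset r\OO}r^{k+1}a_f(N(\fa)/r^2).
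\]
For $\ell\OO=\fl\bar\fl$ the Hecke relations give $A_f(\fl^m\bar\fl^j)=a_f(\ell^m)a_f(\ell^j)$. So $A_f$ is multiplicative on $I$. Suppose that $\sum_{[f]}x_f\lambda_f^{-1}\Phi_f=0$. Taking $\nu=\alpha/\sqrt{-D}$ in \eqref{Phi}, we see that $\sum x_fA_f$ vanishes on the principal ideals in $I$. Hence
\begin{equation}\label{relation}
\sum_{[f]}\sum_\xi x_f\,\xi A_f=0\quad\text{on }I,
\end{equation}
where $\xi$ runs over the characters of the class group.

Call two multiplicative functions on $I$ equivalent if they agree on the powers of all but finitely many primes. Pairwise inequivalent functions are linearly independent, even on the ideals prime to a given ideal. Indeed, take a shortest relation $\sum y_jB_j=0$ of this kind. It has at least two terms, as $B_j(\OO)=1$. Choose a prime power $\fl^m$, prime to the given ideal, with $B_1(\fl^m)\ne B_2(\fl^m)$. Then $\sum y_j(B_j(\fl^m)-B_1(\fl^m))B_j=0$ on the ideals which are also prime to $\fl$, and this relation is shorter.

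Now suppose that $\xi A_g$ is equivalent to $A_f$. Since $A_f(\fl)^2-A_f(\fl^2)=\ell^{k+1}$, and likewise for $g$, we get $\xi(\fl)^2=1$ for almost all split $\fl$. So $\xi^2=1$, and by genus theory $\xi(\fl)=\chi_Q(\ell)$ for some $Q$. Then
\[
(1+\chi(\ell))\,a_f(\ell)=(1+\chi(\ell))\,a_{g_Q}(\ell)
\]
for almost all primes $\ell$. By Chebotarev's theorem, the sum of the Galois representations attached to $f$ and $\bar f$ is isomorphic to the corresponding sum for $g_Q$. These two-dimensional representations are irreducible \cite{Ri}, so $f$ is $g_Q$ or $\bar g_Q$. Thus $[f]=[g]$.

Restrict \eqref{relation} to the ideals prime to a suitable ideal, so that equivalent terms coincide. The total coefficient of $A_f$ is then a positive integer times $x_f$. Hence $x_f=0$.
\end{proof}

\subsection{Newforms with complex multiplication}
We use the following description, due to Hecke, Shimura and Ribet \cite[\S\S3--4]{Ri}. Let $K'$ be an imaginary quadratic field of discriminant $-D'$ and character $\chi'$. The newforms of weight $k+2$ with CM by $K'$ are the series $f_\psi=\sum_{\fa}\psi(\fa)q^{N(\fa)}$. Here $\psi$ is a primitive Hecke character of $K'$, of some conductor $\ff$, with $\psi((\alpha))=\alpha^{k+1}$ for $\alpha\equiv1\bmod\ff$. The level of $f_\psi$ is $D'N(\ff)$. Its character is $\chi'\omega$, where $\omega(n)=\psi((n))/n^{k+1}$.

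If $\ell=\fl\bar\fl$ splits in $K'$ and is prime to the level, then $\psi(\fl)/\psi(\bar\fl)$ is not a root of unity. Indeed, a power of it equals $(\lambda/\bar\lambda)^{k+1}$, where $\lambda$ generates a power of $\fl$. So $a_{f_\psi}(\ell^j)\ne0$ for all $j$. Consequently, for $n$ prime to the level,
\begin{equation}\label{CMzero}
a_{f_\psi}(n)\ne0\iff n\text{ is the norm of an ideal of }K'.
\end{equation}

\begin{lem}\label{CMK}
The number of newforms in $\cS$ with CM by $K$ is $h_D$ if $w_K\mid k+1$, and $0$ otherwise. For such a newform, $b_f(\D)=0$ if and only if $\D$ is admissible.
\end{lem}

\begin{proof}
Here $\ff$ is trivial. The rule $(\alpha)\mapsto\alpha^{k+1}$ is well defined exactly when $w_K\mid k+1$, and it then has $h_D$ extensions $\psi$. They give distinct forms, since their ratios have finite order while $\psi(\fl)/\psi(\bar\fl)$ does not. As $f=\bar f$, the numbers $a_f(p)$ are real. So $b_f(\D)$ is a nonzero multiple of $a_f(\D')\prod_{p\mid D}(1+(d_K,\D)_p)$. Now use \eqref{CMzero} and Hasse's norm theorem.
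\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Unfolding gives $\langle F,\cP_\D\rangle=k!\,(4\pi\D)^{-k-1}c_F(D\D)$ for $F\in\cV$. By Proposition \ref{basis},
\[
\cP_\D=\frac{k!}{(4\pi\D)^{k+1}}\sum_{[f]}\frac{b_f(\D)}{\|F^f\|^2}\,F^f .
\]
Proposition \ref{poincare} now shows that the two sides of \eqref{expansion} have the same Fourier coefficients. The $\Phi_f$ are independent by Proposition \ref{indep}.

If $\D$ is admissible, then $\HH$ is continuous by Theorem \ref{cont}. So it is constant if and only if all $b_f(\D)$ vanish. If $\D$ is the norm of an element of $\OO$, then $\HH$ is not constant by Proposition \ref{easy}. Finally, suppose that $\D$ is a norm from $K$ but not from $\OO$. Then $h_D>1$, so $w_K=2$. Lemma \ref{CMK} provides a newform with $b_f(\D)\ne0$, and $\HH$ is not constant by \eqref{expansion}.
\end{proof}

\begin{lem}\label{bindep}
Let $[f]$ run over the classes of newforms which do not have CM by $K$. The functions $b_f$ are linearly independent on the set of admissible integers.
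\end{lem}

\begin{proof}
Suppose that $\sum x_fb_f$ vanishes on that set, and put $F=\sum x_fF^f$. Then $F_0=\sum_\D\big(\sum x_fb_f(\D)\big)q^\D$. If $\ell$ is inert and $\ell\nmid n$, then $\ell n$ is admissible, so the $n$-th coefficient of $T_\ell F_0$ is zero. Hence $T_\ell F_0=0$ for all inert $\ell$, and $F_0$ is a combination of newforms with CM by $K$. The same then holds for $F_0|W_D$, and so for $\phi(F)=\sum x_ff^+$. Thus all $x_f$ vanish.
\end{proof}

\section{Classification of the constant cases}\label{classification}

\subsection{Existence of newforms without complex multiplication}
Let $\iota(n)=n\prod_{p\mid n}(1+1/p)$, and let $\varrho$ be the number of roots of $x^2+x+1$ modulo $D$. The formula of Cohen and Oesterl\'e \cite{CO} reads
\begin{equation}\label{dim}
\dim\cS=\frac{(k+1)\,\iota(D)}{12}-2^{t-1}-\frac\varrho3\Big(\frac{k+1}3\Big).
\end{equation}
Multiplication by a nonzero form of weight $2$ on $\Gamma_0(D)$ shows that this dimension is nondecreasing in $k$. In particular it is at least $\iota(D)/6-2^{t-1}$.

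\begin{lem}\label{CMcount}
Put $D_Q=\prod_{p\in Q}D_p$. The number of newforms in $\cS$ with CM by some field is at most
\[
C(D):=\sum_{Q:\ \chi_Q(-1)=-1}2^{\,t-|Q|}\,h_{D_Q}.
\]
\end{lem}

\begin{proof}
Let $f_\psi\in\cS$, and write $\ff\cap\ZZ=m\ZZ$. Then $m\mid N(\ff)$, and $\omega$ is defined modulo $m$. The conductor $D=D'N(\ff)$ of $\chi=\chi'\omega$ divides the least common multiple of $D'$ and $m$. Hence $m=N(\ff)$ and $(D',m)=1$. It follows that $\chi'=\chi_Q$ and $D'=D_Q$ for some $Q$, and that the residue ring of $\ff$ is $\ZZ/m\ZZ$. So $\ff$ is determined by the choice of one prime above each $p\mid m$, which leaves at most $2^{t-|Q|}$ possibilities. Given $\ff$, the character $\omega=\chi\chi'$ determines $\psi$ on principal ideals, and there are at most $h_{D'}$ extensions.
\end{proof}

\begin{prop}\label{nonCM}
If $k$ is odd and $(d,k)$ is not one of the twelve pairs in Theorem \ref{main}, then $\cS$ contains a newform without CM. For the eleven pairs in Theorem \ref{main}(2), all newforms in $\cS$ have CM by $K$.
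\end{prop}

\begin{proof}
For an odd primitive character $\chi'$ of conductor $n$ one has $|L(\chi',1)|\le\frac12\log n+\frac52-\log6<\frac12\log n+1$ by \cite{Ra}. Also $\log n+2\le\pi n^{1/6}$ for all $n\ge1$. So the class number formula gives $h_n\le\frac12n^{2/3}$ for $n>4$, and this is true for $n=3,4$ as well.

Choose $p_0\mid D$ with $\chi_{p_0}$ odd, taking $p_0=3$ if $3\mid D$, and put $D_0=D_{p_0}$. In the sum defining $C(D)$, the other primes of $Q$ determine whether $p_0\in Q$. As $D_0^{2/3}>2$, we get
\[
C(D)\le\tfrac12D_0^{2/3}\prod_{p\mid D,\ p\ne p_0}\big(D_p^{2/3}+2\big).
\]
Put $u_p=(D_p^{2/3}+2)/\iota(D_p)$ and $u'_p=2/\iota(D_p)$. Let $U$ and $U'$ be their products over the primes dividing $D/D_0$. Then $\dim\cS>C(D)$ for all odd $k$, provided that
\begin{equation}\label{suff}
3D_0^{2/3}\,U+6U'<\iota(D_0).
\end{equation}
The factors are bounded above as follows.
\[
\begin{array}{c|ccccccc}
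D_p&4&5&7&8&11&13&\ge17\\\hline
u_p&0.754&0.821&0.708&0.5&0.579&0.538&0.479\\
u'_p&1/3&1/3&1/4&1/6&1/6&1/7&1/9
\end{array}
\]
For every $D_0$, the inequality $1.57\,U+1.5\,U'<1$ implies \eqref{suff}. It holds if some prime $p\ge17$ divides $D/D_0$. It also holds if $D/D_0$ has two factors $D_p$ forming a pair other than $\{4,5\}$ and $\{5,7\}$, for then $U\le0.534$ and $U'\le1/12$. The character $\chi\chi_{p_0}$ is even, so $D/D_0\ne20,35$. This leaves only $D/D_0\in\{1,5,8,13\}$.

In these four cases we use the fact that $(3x^{2/3}U+6U')/(x+1)$ decreases for $x\ge3$. We find that \eqref{suff} holds
\begin{itemize}
\item for $D/D_0=1$ if $D_0\ge43$;
\item for $D/D_0=5$ if $D_0=8$ or $D_0\ge19$;
\item for $D/D_0=8$ or $13$ if $D_0\ne3$.
\end{itemize}
Fourteen values of $D$ remain. The last three rows below give $\dim\cS$, computed from \eqref{dim}.
\[
\begin{array}{c|cccccccccccccc}
D&3&4&7&8&11&15&19&20&23&24&31&35&39&55\\\hline
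h_D&1&1&1&1&1&2&1&2&3&2&3&2&4&4\\
C(D)&1&1&1&1&1&4&1&4&3&4&3&4&6&6\\\hline
k=1&0&0&1&1&1&2&3&4&3&6&5&6&8&10\\
k=3&0&1&1&3&3&6&5&10&7&14&9&14&16&22\\
k=5&1&2&3&5&5&10&9&16&11&22&15&22&26&34
\end{array}
\]
For $D=3$ and $k=7$ the dimension is $2$. So $\dim\cS\le C(D)$ only for the twelve pairs. For the eleven pairs, $\dim\cS$ equals the number in Lemma \ref{CMK}.
\end{proof}

\subsection{The case $d=5$, $k=1$}

\begin{prop}\label{five}
Let $d=5$ and let $\D$ be admissible. Then $H_{1,\D}$ is constant if and only if $\D$ is not a sum of two squares.
\end{prop}

\begin{proof}
Let $\omega$ be the quadratic character of $\ZZ[i]$ modulo $2+i$. Since $\omega(i)=-1$, the rule $\psi((\alpha))=\omega(\alpha)\alpha^2$ defines a Hecke character of $\QQ(i)$. The newform $f=f_\psi$ has level $20$ and character $\chi$, and
\[
a_f(2)=\psi((1+i))=2i,\qquad a_f(5)=\psi((2-i))=3-4i .
\]
As $\dim\cS=4$, the newforms in $\cS$ are $f$, $\bar f$ and the two forms with CM by $K$. By Theorem \ref{criterion} and Lemma \ref{CMK}, $H_{1,\D}$ is constant if and only if $b_f(\D)=0$.

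In \eqref{bdef} the factor at $5$ never vanishes, because $(3-4i)/(3+4i)$ is not a root of unity. By \eqref{hilbert} we have $(d_K,\D)_2=(-1)^{v_2(\D)}\chi_2(\D')$, where $\chi_2$ is the nontrivial character modulo $4$. So the factor at $2$ is a nonzero multiple of $1+\chi_2(\D')$. By \eqref{CMzero}, $a_f(\D')\ne0$ exactly when $\D'$ is a sum of two squares, and then $\chi_2(\D')=1$. Finally, $\D'$ is a sum of two squares if and only if $\D$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Proposition \ref{easy} and Theorem \ref{criterion}, and part (3) then follows from Proposition \ref{five}.

In part (4) we may assume that $k$ is odd. By Proposition \ref{nonCM} there is a newform $f\in\cS$ without CM. By Lemma \ref{bindep} there is an admissible $\D_0$ with $b_f(\D_0)\ne0$. If $n\equiv1\pmod{D\D_0}$, then $\D_0n$ is admissible and
\[
b_f(\D_0n)=b_f(\D_0)\,a_f(n).
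\]
By Serre \cite[Th\'eor\`eme 15]{Se}, the number of primes $\ell\le x$ with $a_f(\ell)=0$ is $O(x/(\log x)^{1+\delta})$ for some $\delta>0$. So the sum of their reciprocals converges. By the sieve of Eratosthenes, the squarefree $n\equiv1\pmod{D\D_0}$ divisible by none of these primes have positive density. For such $n$ the function $H_{k,\D_0n}$ is not constant, by Theorem \ref{criterion}.

For the eleven pairs in part (2), constancy follows from Proposition \ref{nonCM}, Lemma \ref{CMK} and Theorem \ref{criterion}. All other pairs are excluded by part (4) or, for $(5,1)$, by part (3) with $\D=2$.
\end{proof}

\subsection{The case $d=7$, $k=5$}
Let $\eta$ be Dedekind's function and let $\theta=\sum_{\alpha\in\OO}q^{N(\alpha)}=1+2q+4q^2+6q^4+\cdots$. Put
\[
g=\theta(\tau)\,\eta(\tau)^2\eta(7\tau)^{10}=q^3-q^5-8q^6+7q^7+\cdots .
\]
The next proposition contains Theorem \ref{seven}, since $\sum_{j\ge0}2^{-3-3j}=1/7$. The newform in its proof is the one labelled 7.7.b.b in \cite{LMFDB}, but we compute what we need directly.

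\begin{prop}\label{sevenprop}
Let $d=7$.
\begin{enumerate}
\item If $\D$ is admissible and $v_2(\D)\equiv2\pmod3$, then $H_{5,\D}$ is constant.
\item If $\ell$ is an inert prime, then $H_{5,\ell}$ is constant if and only if the $\ell$-th coefficient of $g$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Here $\dim\cS=3$. The forms $\theta(\tau)\eta(\tau)^{14-4j}\eta(7\tau)^{4j-2}=q^j+\cdots$ with $j=1,2,3$ lie in $\cS$. So a form in $\cS$ is determined by its first three coefficients. The expansion of $g$ gives $T_2g=-8q^3+O(q^4)$, and hence $T_2g=-8g$.

The newforms in $\cS$ are one form with CM by $K$ and a pair $f\ne\bar f$. The CM form has second coefficient $2\operatorname{Re}\big((1+\sqrt{-7})/2\big)^6=9$. So $g$ is a combination of $f$ and $\bar f$, and in fact $g=x(f-\bar f)$ with $x\ne0$. Since $\chi(2)=1$, the forms $f$ and $\bar f$ have the same second coefficient, which must be $-8$. The Hecke polynomial of $f$ at $2$ is therefore $X^2+8X+64$, with roots $8e(\pm1/3)$. Thus $a_f(2^j)=0$ exactly when $j\equiv2\pmod3$. Part (1) follows from Theorem \ref{criterion} and Lemma \ref{CMK}.

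For an inert prime $\ell$ we have $b_f(\ell)=a_f(\ell)\big(a_f(7)-\overline{a_f(7)}\big)$. The second factor is $7/x$, and the $\ell$-th coefficient of $g$ is $2x\,a_f(\ell)$. This gives part (2).
\end{proof}

\section{Cohen--Zagier type formulas and period polynomials}

\subsection{Special values}
As in \cite{Ka}, a constant function can be evaluated both at the origin and by averaging.

\begin{cor}\label{Lvalues}
If $\HH$ is constant and $(\D,D)=1$, then
\[
L(\chi,-k-1)=\frac{\zeta(-k)}{\alpha_{k,\D}}\ \sum_{m\mid\D}\chi(\D/m)\,m^{k+1}\ \prod_{p\mid D}\big(D_p^{k+1}+\chi_p(\D)\big).
\]
\end{cor}

\begin{proof}
Equation \eqref{unram} and the count at ramified primes in the proof of Lemma \ref{expsum} give the following case of a formula of Elstrodt, Grunewald and Mennicke \cite{EGM}:
\[
\sum_{n\ge1}\frac{R_n}{n^{s+1}}=\frac{\zeta(s)}{L(\chi,s+1)}\sum_{m\mid\D}\frac{\chi(m)}{m^s}\prod_{p\mid D}\Big(1+\frac{\chi_p(\D)}{D_p^s}\Big).
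\]
For odd $k$, the functional equations give
\[
\frac{\zeta(k+1)}{L(\chi,k+2)}=\frac{(k+1)D^{k+3/2}}{2\pi}\,\frac{\zeta(-k)}{L(\chi,-k-1)}.
\]
Insert both into \eqref{average} and use $\av=\alpha_{k,\D}$.
\end{proof}

Here is one example for each of the four new pairs.
\[
\begin{array}{c|cccc}
(d,k,\D)&(15,1,2)&(23,1,5)&(5,1,3)&(7,5,12)\\\hline
\alpha_{k,\D}&5&22&10&1210794\\
L(\chi,-k-1)&-16&-48&-30&-1168
\end{array}
\]

\subsection{The span of the functions $\HH$}

\begin{cor}\label{span}
Let $k$ be odd, and let $m$ be the number of classes of newforms in $\cS$ which do not have CM by $K$. The functions $\HH$ with $\D$ admissible span a space of dimension exactly $m+1$. For Euclidean $K$ this dimension is
\[
\begin{array}{c|cccc}
d&1&2,\ 11&3&7\\\hline
m+1&\lfloor(k-1)/4\rfloor+1&(k+1)/2&\lfloor k/6\rfloor+1&\lfloor(k-1)/3\rfloor+1
\end{array}
\]
\end{cor}

\begin{proof}
By \eqref{average} we have $\av\gg\D^{k+1}$, whereas Hecke's bound gives $b_f(\D)=O(\D^{k/2+1})$. Together with Lemma \ref{bindep}, this shows that $\av$ and the $m$ functions $b_f(\D)$ are linearly independent on the admissible integers. The first claim now follows from \eqref{expansion} and Lemma \ref{CMK}. For Euclidean $K$ we have $t=1$, so the classes in question are the pairs $\{f,\bar f\}$ with $f\ne\bar f$. The table follows from \eqref{dim} and Lemma \ref{CMK}.
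\end{proof}

For Euclidean $K$, Karabulut shows that $P_{k,\D}=|z|^{2k}\HH(1/z)-\HH(z)$ is a polynomial which lies in a certain space $W^1_{k,k}$ of parabolic cocycles. He conjectures that $\dim W^1_{k,k}$ is the number in the table above \cite[\S5]{Ka}. These numbers also match the base change dimensions of Finis, Grunewald and Tirao \cite{FGT}, once the coboundary $|z|^{2k}-1$ is counted.

The map $G\mapsto|z|^{2k}G(1/z)-G(z)$ is injective on continuous $\OO$-periodic functions. Indeed, a function in its kernel vanishes at $0$, hence on $K$ by the Euclidean algorithm, hence everywhere. So by Corollary \ref{span} the polynomials $P_{k,\D}$ span a subspace of exactly the conjectured dimension. The conjectured formula for $\dim W^1_{k,k}$ is therefore equivalent to the statement that they span $W^1_{k,k}$.

\subsection{Concluding remarks}
For any given triple $(d,k,\D)$, Theorem \ref{criterion} decides by a finite computation whether $\HH$ is constant. Theorem \ref{main} settles all $\D$ at once for even $k$ and for twelve pairs with $k$ odd. For the other pairs we have not determined the whole set of $\D$ with $\HH$ constant. By Proposition \ref{sevenprop}, doing so for $(7,5)$ would require finding every inert prime at which the cusp form $g$ has a vanishing coefficient. We also do not know whether any pair other than the twelve and $(7,5)$ yields a constant function.

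\end{document}
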